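\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Hypothesis Z}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Large deviations for the least primitive root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A07, 11N36, 11R44}
\keywords{Least primitive root, Bach's conjecture, resonance method, large deviations}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{abstract}
Let $g(p)$ be the least primitive root and $G(p)$ the least prime primitive root modulo a prime $p$. Assuming a zero-free half-plane for the Hecke $L$-functions of cyclotomic fields, we show that the proportion of primes $p\leq x$ with $g(p)>y$ is
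$$
\exp\bigg(-\big(e^{-\gamma}+o(1)\big)\frac{y}{(\log y)^2}\bigg)
$$
when $y\to\infty$ and $y=o(\log x\log\log x)$. The same formula holds for $G(p)$. This is the tail law that underlies Bach's conjecture on the maximal order of $G(p)$. We deduce that the maximal order predicted by Bach, with its constant $e^{\gamma}$, is correct in almost all sufficiently thin arithmetic progressions to prime moduli.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how often the least primitive root modulo a prime is very large. The proof combines a mean value formula for power residue symbols with a resonator that nearly vanishes at the primes having a small primitive root.

\subsection{Background} For an odd prime $p$, let $g(p)$ be the least positive primitive root modulo $p$, let $G(p)$ be the least prime that is a primitive root modulo $p$, and let $n_2(p)$ be the least quadratic non-residue. Then
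$$
n_2(p)\leq g(p)\leq G(p).
$$
We abbreviate $\log_2x=\log\log x$ and $\log_3x=\log\log\log x$. The letters $p,q,\ell,r$ always denote primes, and $\gamma$ is Euler's constant.

\smallskip

Since the work of Hooley \cite{H}, statistical questions about primitive roots have usually been studied under the generalized Riemann hypothesis (GRH) for Kummer fields. A fixed half-plane will be enough here.

\begin{hypothesis}
There is $\theta\in[\frac12,1)$ such that, for all positive integers $m$ and $a$, the Hecke $L$-function of $\Q(e^{2\pi i/m})$ attached to the $m$-th power residue symbol $(a/\cdot)_m$ has no zero with real part greater than $\theta$.
\end{hypothesis}

GRH for Kummer fields gives this with $\theta=\frac12$. For the fields $\Q$ and $\Q(\sqrt{-3})$ a zero-free half-plane is proved in \cite{O1}. To our knowledge, such a half-plane for all cyclotomic fields is asserted in the preprint \cite{O3}, which would make all our results unconditional. We have not checked that assertion, and we keep Hypothesis Z as an assumption.

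\subsection{Behavior for individual primes} The classical lower bounds for $g(p)$ are inherited from $n_2(p)$. Graham and Ringrose \cite{GR} proved that $n_2(p)\gg\log p\log_3p$ for infinitely many $p$. Under GRH for Dirichlet $L$-functions, Montgomery \cite{Mo} obtained $\log p\log_2p$ instead, and Shoup \cite{Sh} proved that $g(p)\ll(\log p)^6$. A proof of that case of GRH has recently been announced by Alp\"oge (see \cite{Ban}).

\smallskip

Bach \cite{B} conjectured, on the basis of a probabilistic model, that
\begin{equation}\label{bach}
\limsup_{p\to\infty}\frac{G(p)}{\log p\,(\log_2p)^2}=e^{\gamma}.
\end{equation}
In this model each small prime is a primitive root with probability $\varphi(p-1)/(p-1)$, independently of the others. The large values come from primes for which this probability is nearly minimal.

\subsection{Behavior over the set of primes} Under GRH, the distribution and the average size of $G(p)$ and $g(p)$ were studied by Murata \cite{Mu} and by Elliott and Murata \cite{EM}. Martin \cite{Ma} showed unconditionally that $G(p)\ll(\log p)^{C(\varepsilon)}$ for all but $O(x^{\varepsilon})$ primes $p\leq x$. In the other direction, quadratic reciprocity shows that the primes with $n_2(p)>y$ have density
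\begin{equation}\label{quadratic}
2^{-\pi(y)}=\exp\bigg(-(\log 2+o(1))\frac{y}{\log y}\bigg),
\end{equation}
and these primes have $g(p)>y$. We know of no earlier determination of the true rate of decay for $g(p)$, even when $x\to\infty$ before $y$, nor of a rigorous version of Bach's model that is uniform in $y$.

\smallskip

Our main result gives the rate for both functions, with the exact constant, and identifies the primes responsible for it.

\begin{theorem}\label{main}
Assume Hypothesis Z. For every $0<\kappa\leq\frac25$ there are $c>0$ and $y_0$ such that the following statements hold whenever
$$
y_0\leq y\leq c\log x\log_2x.
$$
Write $Y=y/(\log y)^2$.
\begin{enumerate}
\item We have
$$
e^{-(e^{-\gamma}+\kappa)Y}\leq\frac{\#\{p\leq x: g(p)>y\}}{\pi(x)}\leq\frac{\#\{p\leq x: G(p)>y\}}{\pi(x)}\leq e^{-(e^{-\gamma}-\kappa)Y}.
$$
\item In each of these two sets, all primes apart from a proportion at most $e^{-\kappa Y/2}$ satisfy
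$$
\frac{\varphi(p-1)}{p-1}\leq\frac{e^{-\gamma}+\kappa}{\log y}.
$$
\end{enumerate}
\end{theorem}

The exponent is smaller than that of \eqref{quadratic} by a factor of order $\log y$. Moreover, allowing composite primitive roots does not change it to first order. For fixed $y$ and $x\to\infty$, the lower bound in (1) holds without Hypothesis Z.

\smallskip

As a consequence, the law \eqref{bach} holds in almost all thin progressions, with the length of the progression in place of $p$.

\begin{corollary}\label{progressions}
Assume Hypothesis Z. Let $x\to\infty$, and let $H=H(x)$ satisfy
$$
\frac{\log H}{\log_2x}\to\infty,\qquad \log H=o\bigg(\frac{\log x}{\log_2x}\bigg).
$$
Consider the pairs $(r,a)$ with $r$ a prime in $(x/H,2x/H]$ and $1\leq a<r$. For all but a proportion $o(1)$ of them,
$$
\max_{\substack{p\leq x\\ p\equiv a \bmod r}}g(p)=\big(e^{\gamma}+o(1)\big)\log H\,(\log_2H)^2,
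$$
and the same formula holds with $G(p)$ in place of $g(p)$.
\end{corollary}

We do not prove \eqref{bach} itself. It concerns $y$ of size $\log x\,(\log_2x)^2$, which lies beyond the range of Theorem \ref{main} by a factor of order $\log_2x$.

\subsection{Strategy outline} At the top of our range, the field that governs the relevant residue conditions has degree much larger than $x$, so the Chebotarev density theorem cannot be applied class by class. We can only average weights whose Fourier coefficients have a small sum. The situation resembles that of the resonance method of Soundararajan \cite{So} in the form given by Bondarenko and Seip \cite{BS}, where the resonator is limited by its number of terms and not by their size. Truncated products that vanish at unsifted elements were used in \cite{O2} to find long gaps between primes. Our local factor comes from Selberg's sieve, and this choice gives the sharp constant.

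\subsubsection{Step 1: Some results for power residues} We prove the mean value formula and use it for two upper bounds. The small prime factors of $p-1$ are treated by a product of short Bonferroni majorants, in the spirit of the Brun--Hooley sieve \cite{FH}. The large prime factors are treated by a moment estimate and by a counting argument of Matthews \cite{Mat}.

\subsubsection{Step 2: The resonator} We impose some inexpensive conditions which dispose of the composite integers up to $y$. We then form a product over the remaining primes up to $y$, and truncate it by the number of factors.

\subsubsection{Step 3: Proof of Theorem \ref{main}} The lower bound comes from comparing the first and second moments of the resonator. The upper bound follows from Step 1, and Corollary \ref{progressions} follows from the large sieve.

\smallskip

From now on we assume Hypothesis Z. We fix $0<\varepsilon\leq\frac{1}{100}$ and put
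$$
\eta=\frac{1-\theta}{5},\qquad Y=\frac{y}{(\log y)^2}.
$$
We suppose that $y_0\leq y\leq c\log x\log_2x$, where $c\leq1$ is small in terms of $\varepsilon$ and $\theta$, and $y_0$ is large in terms of $\varepsilon$, $\theta$ and $c$. Then $y\leq(\log x)^2$ and $y/\log y\leq c\log x$. Only finitely many bounds of the form $\exp(O_\varepsilon(y/\log y))$ will occur, and we choose $c$ so that each of them satisfies
\begin{equation}\label{budget}
\exp\big(O_\varepsilon(y/\log y)\big)\leq x^{\eta/4}.
\end{equation}
The notation $o(\cdot)$ refers to $y\to\infty$, uniformly in $x$. Since $Y=o(\log x)$, we have
\begin{equation}\label{negligible}
x^{1-\eta/4}=o\big(\pi(x)e^{-3Y}\big).
\end{equation}

\section{Some results for power residues}

\subsection{Mean value formula} Let $\mathcal P$ be the set of primes up to $y$, and let $m\geq2$ be squarefree. A function $F$ on $(\Z/m\Z)^{\mathcal P}$ has a Fourier expansion
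$$
F(v)=\sum_{u\in(\Z/m\Z)^{\mathcal P}}\widehat F(u)\,e^{2\pi i\,u\cdot v/m}.
$$
We write $\E F=\widehat F(0)$ for its mean and $\|F\|=\sum_u|\widehat F(u)|$. This norm is submultiplicative. The indicator function of a subgroup has non-negative Fourier coefficients and norm $1$.

\smallskip

We call $F$ \emph{admissible} if $F(v)$ depends only on the numbers $\gcd(v_q,m)$, $q\in\mathcal P$. For a prime $p>y$ with $p\equiv1\bmod m$, let $\ind$ be the discrete logarithm to some primitive root modulo $p$, and put
$$
F[p]=F\big((\ind q\bmod m)_{q\in\mathcal P}\big).
$$
If $F$ is admissible, this does not depend on the primitive root chosen.

\begin{proposition}\label{mean}
Let $2\leq m\leq x$ be squarefree. There is a subgroup $\Lambda$ of $(\Z/m\Z)^{\mathcal P}$ such that, for every admissible $F$,
$$
\sum_{\substack{y<p\leq x\\ p\equiv1\bmod m}}F[p]=\frac{\li(x)}{\varphi(m)}\sum_{u\in\Lambda}\widehat F(u)+O\big(\|F\|\,x^{\theta}(\log x)^3\big).
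$$
Every $u\in\Lambda$ has $u_q=0$ for all $q\nmid m$. If $m$ is odd, then $\Lambda=\{0\}$.
\end{proposition}

\begin{proof}
Let $K=\Q(e^{2\pi i/m})$. For $u\in(\Z/m\Z)^{\mathcal P}$ put $a_u=\prod_q q^{u_q}$, with $0\leq u_q<m$. Let $\Lambda$ be the group of those $u$ for which $a_u$ is an $m$-th power in $K$.

A prime $q\nmid m$ is unramified in $K$. Taking valuations above $q$, we see that $u_q=0$ for $u\in\Lambda$. Next let $\ell$ be an odd prime factor of $m$, and let $u\in\Lambda$. Then $K$ contains the real number $a_u^{1/\ell}$. If this number were irrational, it would generate a non-normal subfield of the abelian field $K$, which is impossible. Hence $\ell\mid u_q$ for all $q$, and so $\Lambda=\{0\}$ when $m$ is odd.

The symbol $(a_u/\cdot)_m$ is given by a primitive Hecke character $\chi_u$ of $K$. Its finite conductor divides $m^3\prod_{q\leq y}q$, and it is trivial exactly when $u\in\Lambda$. Thus the logarithm of its analytic conductor is $O(\varphi(m)(\log m+y))$. The truncated explicit formula at height $x$, the standard bound for the number of zeros in a unit interval (see \cite[Chapter 5]{IK}), Hypothesis Z and partial summation give
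$$
\sum_{N\mathfrak p\leq x}\chi_u(\mathfrak p)=\one_{u\in\Lambda}\li(x)+O\big(\varphi(m)\,x^{\theta}(\log x)(\log x+y)\big).
$$
The prime ideals of degree greater than one, and those lying above primes that divide $m$ or belong to $\mathcal P$, can be removed within this error term. What remains are the $\varphi(m)$ prime ideals above each $p\equiv1\bmod m$ with $y<p\leq x$. For each such $\mathfrak p$ there is a unit $b$ modulo $m$ with $(q/\mathfrak p)_m=e^{2\pi i\,b\ind(q)/m}$ for all $q\in\mathcal P$. Since $F$ is admissible,
$$
\sum_u\widehat F(u)\chi_u(\mathfrak p)=F[p].
$$
We sum over $\mathfrak p$, divide by $\varphi(m)$, and recall that $y\leq(\log x)^2$.
\end{proof}

If $\|F\|\leq x^{3\eta}$, the error term in Proposition \ref{mean} is $O(x^{1-\eta})$.

\subsection{Small prime factors of $p-1$} For the rest of this section we put
$$
z=\frac{y}{(\log y)^{3/2}},\qquad \mathcal Q=\{q:z<q\leq y\},\qquad n=|\mathcal Q|\sim\frac{y}{\log y},\qquad k=\lceil\varepsilon Y\rceil.
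$$

\begin{lemma}\label{small}
Let $\frac12\leq\alpha\leq1$. Let $m\geq2$ be a product of distinct primes not exceeding $z$, with $\varphi(m)/m\geq\alpha/\log y$. Consider the primes $y<p\leq x$ with $p\equiv1\bmod m$ for which fewer than $2k$ elements $q\in\mathcal Q$ satisfy $\gcd(\ind q,m)=1$. Their number is at most
$$
\pi(x)\,e^{-(\alpha-2\sqrt\varepsilon)Y}.
$$
\end{lemma}

\begin{proof}
Note that $m\leq4^z\leq x$. Put $\delta=\varphi(m)/m$ and $\delta_0=\alpha/\log y$, and let $\one_U$ be the indicator function of the units of $\Z/m\Z$. By the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, there are $s=s(\varepsilon)$ and functions
$$
\nu^{\pm}(v)=\sum_{\substack{d\mid\gcd(v,m)\\ d\leq y^s}}\lambda_d^{\pm},\qquad |\lambda_d^\pm|\leq1,
$$
on $\Z/m\Z$ such that
$$
\nu^-\leq\one_U\leq\nu^+,\qquad \E\nu^-\geq(1-\varepsilon)\delta,\qquad \E\nu^+\leq2\delta.
$$
They satisfy $\|\nu^\pm\|\leq y^s$.

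Let $t=(1-\varepsilon)\delta_0/\delta$ and $b=\lceil\varepsilon/\delta_0\rceil$. Then $0<t\leq1-\varepsilon$ and $\varepsilon\leq b\delta_0\leq2\varepsilon$. Choose $J=\lfloor n/b\rfloor$ disjoint subsets $\mathcal Q_1,\dots,\mathcal Q_J$ of $\mathcal Q$, each with $b$ elements, and define
$$
W_j(v)=1-t\sum_{q\in\mathcal Q_j}\nu^-(v_q)+t^2\sum_{\substack{q,q'\in\mathcal Q_j\\ q<q'}}\nu^+(v_q)\,\nu^+(v_{q'}),\qquad W=\prod_{j=1}^JW_j.
$$
If exactly $N_j$ of the coordinates $v_q$, $q\in\mathcal Q_j$, are units, then
$$
W_j(v)\geq1-tN_j+t^2\binom{N_j}{2}\geq(1-t)^{N_j}\geq\varepsilon^{N_j}.
$$
Hence $W$ is positive everywhere, and $W[p]\geq\varepsilon^{2k}$ for the primes that we are counting. Also
$$
\E W_j\leq1-(1-\varepsilon)^2b\delta_0+2(b\delta_0)^2\leq1-(1-6\varepsilon)b\delta_0.
$$
The factors $W_j$ depend on disjoint sets of coordinates, and $Jb\delta_0=(\alpha+o(1))Y$. Therefore
$$
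\E W\leq e^{-(\alpha-6\varepsilon-o(1))Y}.
$$
Since $J\ll Y/\varepsilon$, we have $\|W\|\leq(1+by^s)^{2J}=\exp(O_\varepsilon(y/\log y))$.

The function $W$ is admissible, and it involves only coordinates $q\nmid m$. So only $u=0$ contributes to the main term in Proposition \ref{mean}. By \eqref{budget}, the number of primes in question is at most
$$
\varepsilon^{-2k}\big(\li(x)\,\E W+O(x^{1-\eta})\big).
$$
The lemma follows from \eqref{negligible}, because $6\varepsilon+2\varepsilon\log(1/\varepsilon)<2\sqrt\varepsilon$ for $\varepsilon\leq\frac1{100}$.
\end{proof}

\subsection{Large prime factors of $p-1$} Call a prime $y<p\leq x$ \emph{exceptional} if at least $2k$ elements $q\in\mathcal Q$ have the following property: some prime $\ell(q)>z$ divides both $p-1$ and $\ind q$.

\begin{lemma}\label{large}
There are at most $2\pi(x)e^{-Y}$ exceptional primes.
\end{lemma}

\begin{proof}
Put $\xi=x^{\eta}$. For each exceptional $p$ we fix a choice of the primes $\ell(q)$. At least one of the following cases occurs.

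\smallskip

\noindent 1. {\it There are $k$ primes $q_1<\dots<q_k$ in $\mathcal Q$ with $\ell_i:=\ell(q_i)\leq\xi$.} Let $j$ be the least index with $\ell_1\cdots\ell_j>\xi$, and let $j=k$ if there is no such index. Then
\begin{equation}\label{pattern}
\ell_1\cdots\ell_j\leq\xi^2,\qquad\text{and either}\quad j=k\quad\text{or}\quad\ell_1\cdots\ell_j>\xi.
\end{equation}
Fix such data $(q_1,\dots,q_j;\ell_1,\dots,\ell_j)$, and let $m$ be the least common multiple of the $\ell_i$. It is odd and squarefree. We apply Proposition \ref{mean} to the indicator function of the subgroup defined by $\ell_i\mid v_{q_i}$ for $i\leq j$. The number of primes $p$ giving rise to these data is then at most
$$
\frac{\li(x)}{\varphi(m)\,\ell_1\cdots\ell_j}+O\big(x^{\theta}(\log x)^3\big).
$$
By \eqref{budget} we have $kn^k\leq\xi^{1/4}$. The number of possible data is at most $\sum_{j=1}^k\binom nj\,j!\,\xi^2\leq kn^k\xi^2\leq\xi^3$. Hence the error terms add up to $O(x^{1-\eta})$.

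To sum the main terms, let $\sigma\in\{\frac12,1\}$. Since $z$ is large, for every integer $i\geq1$ we have
$$
\sum_{\ell>z}\frac{1}{(\ell-1)\ell^{\sigma i}}\leq z^{-\sigma(i-1)}\sum_{\ell>z}\frac{1}{(\ell-1)\ell^{\sigma}}\leq z^{-\sigma i}.
$$
Grouping the tuples according to which of their entries coincide, we get
\begin{equation}\label{bell}
\sum_{\ell_1,\dots,\ell_j>z}\frac{1}{\varphi(m)\,(\ell_1\cdots\ell_j)^{\sigma}}\leq B_j\,z^{-\sigma j},
\end{equation}
where $B_j$ is the number of partitions of a set with $j$ elements. We have $B_j\leq j!$. Taking $t=\log k$ in $\sum_jB_jt^j/j!=\exp(e^t-1)$ also gives $B_k\leq k!\,(e/\log k)^k$.

By \eqref{bell} with $\sigma=1$, the main terms with $j=k$ add up to at most $\li(x)$ times
$$
\binom nkB_k\,z^{-k}\leq\bigg(\frac{en}{z\log k}\bigg)^k\leq\bigg(\frac{3}{\sqrt{\log y}}\bigg)^k\leq e^{-Y}.
$$
By \eqref{pattern} and by \eqref{bell} with $\sigma=\frac12$, the other main terms add up to at most $\li(x)$ times
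$$
\xi^{-1/2}\sum_{j=1}^{k}\binom njB_j\leq\xi^{-1/2}kn^k\leq x^{-\eta/4}.
$$

\smallskip

\noindent 2. {\it There are $k$ primes $q\in\mathcal Q$ with $\ell(q)>\xi$.} Put $h=\lceil2/\eta\rceil$. The number $p-1$ has fewer than $1/\eta$ prime factors exceeding $\xi$, and $\eta k\geq h$. Hence $h$ distinct primes $q_1,\dots,q_h\in\mathcal Q$ share the same value $\ell(q_i)>\xi$. They generate a subgroup of $(\Z/p\Z)^\times$ of order at most $x^{1-\eta}$.

Let $A=\lceil x^{(1-\eta)/h}\rceil$. By the pigeonhole principle, $p$ divides the numerator of $q_1^{a_1}\cdots q_h^{a_h}-1$ for some integers $|a_i|\leq A$, not all zero. This numerator is non-zero and at most $y^{hA}$ in absolute value, so it has at most $2hA\log y$ prime factors. The number of primes $p$ in this case is therefore at most
$$
n^h(2A+1)^h\cdot2hA\log y\ll_\eta y^{h+1}x^{(1-\eta)(1+1/h)}\ll_\eta x^{1-\eta/4}.
$$

\smallskip

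In total there are at most $\li(x)e^{-Y}+O_\eta(x^{1-\eta/4})$ exceptional primes, and \eqref{negligible} completes the proof.
\end{proof}

\section{The Resonator}

In this section we use the parameters
$$
w=\frac{y}{(\log y)^6},\qquad D=\prod_{\ell\leq w}\ell,\qquad B=(\log y)^2,\qquad \mathcal R=\{q:y/B<q\leq y\},
$$
and we apply Proposition \ref{mean} with $m=D$. Note that $\log D\leq2w$, that $|\mathcal R|\sim y/\log y$, and that no element of $\mathcal R$ divides $D$.

\smallskip

Let $\mathcal V$ be the subgroup of $(\Z/D\Z)^{\mathcal P}$ defined by
$$
v_q=0\quad\text{for } q\leq B,\qquad\qquad 2\mid v_q\quad\text{for } B<q\leq y/B.
$$
Let $\mathcal S$ be the set of primes $y<p\leq x$ with $p\equiv1\bmod D$ and $\one_{\mathcal V}[p]=1$. Finally, let
$$
N(v)=\#\{q\in\mathcal R:\gcd(v_q,D)=1\}.
$$

\begin{lemma}\label{composite}
If $p\in\mathcal S$ and $N[p]=0$, then $g(p)>y$.
\end{lemma}

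\begin{proof}
Let $1\leq a\leq y$. If $a$ has no prime factor in $\mathcal R$, then $\ind a$ is even. Otherwise $a=qa'$ with $q\in\mathcal R$ and $a'<B$. Then $\ind a\equiv\ind q\bmod D$, and $\ind q$ is not coprime to $D$. In both cases $\gcd(\ind a,p-1)>1$.
\end{proof}

\begin{lemma}\label{meanS}
There is a number $X\geq\pi(x)e^{-o(Y)}$ with the following property. If $F$ is admissible, depends only on the coordinates in $\mathcal R$, and satisfies $\|F\|\leq x^{3\eta}$, then
$$
\sum_{p\in\mathcal S}F[p]=X\big(\E F+o(e^{-Y})\big).
$$
\end{lemma}

\begin{proof}
We apply Proposition \ref{mean} to $\one_{\mathcal V}F$. The two factors depend on disjoint sets of coordinates, and every $u\in\Lambda$ vanishes on $\mathcal R$. So the main term is $X\,\E F$, where
$$
X=\frac{\li(x)}{\varphi(D)}\sum_{u\in\Lambda}\widehat{\one_{\mathcal V}}(u).
$$
All terms of this sum are non-negative. Keeping only $u=0$, we obtain
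$$
X\geq\li(x)\,D^{-B-1}\,2^{-\pi(y/B)}\geq\li(x)\exp\big(-O\big(y/(\log y)^3\big)\big).
$$
The error term is $O(x^{1-\eta})$, which is $o(Xe^{-Y})$ by \eqref{negligible}.
\end{proof}

\subsection{Construction of the resonator} For $d\mid D$, define a real function on $\Z/D\Z$ by
$$
\psi_d(v)=\frac{\mu(d)}{\varphi(d)}\sum_{\substack{a\bmod d\\ \gcd(a,d)=1}}e^{2\pi iav/d}.
$$
It depends only on $\gcd(v,d)$, and it equals $1/\varphi(d)$ when $v$ is a unit. The functions $\psi_d$ are mutually orthogonal, with $\psi_1=1$, $\E\psi_d^2=1/\varphi(d)$ and $\|\psi_d\|=1$. Put $Z=y^{1/\varepsilon}$ and
$$
S=\sum_{\substack{d\mid D\\ 1<d\leq Z}}\frac{1}{\varphi(d)},\qquad f=-\frac1S\sum_{\substack{d\mid D\\ 1<d\leq Z}}\psi_d,\qquad \lambda=\frac{|\mathcal R|}{S}.
$$

\begin{lemma}\label{local}
The following statements hold.
\begin{enumerate}[(i)]
\item $f(v)=-1$ whenever $v$ is a unit.
\item $\E f=0$, $\E f^2=1/S$ and $\|f\|\leq Z$.
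\item $\lambda\leq(e^{-\gamma}+2\varepsilon)Y\leq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_{d\mid D}1/\varphi(d)=D/\varphi(D)$, and
$$
\sum_{\substack{d\mid D\\ d>Z}}\frac{1}{\varphi(d)}\leq\frac{1}{\log Z}\sum_{d\mid D}\frac{\log d}{\varphi(d)}=\frac{D}{\varphi(D)\log Z}\sum_{\ell\leq w}\frac{\log\ell}{\ell}\leq\varepsilon\,\frac{D}{\varphi(D)}.
$$
By Mertens' theorem $D/\varphi(D)\sim e^{\gamma}\log y$, so $S\geq(1-2\varepsilon)e^{\gamma}\log y$. This gives (iii), and it shows that $S\geq1$. Parts (i) and (ii) now follow from the properties of the $\psi_d$.
\end{proof}

By (i), the product $\Pi(v)=\prod_{q\in\mathcal R}(1+f(v_q))$ vanishes whenever $N(v)\geq1$. Its norm is too large for Lemma \ref{meanS} at the top of our range, so we truncate it. With $L=\lceil4Y\rceil$, our resonator is
$$
R(v)=\sum_{\substack{I\subset\mathcal R\\ |I|\leq L}}\ \prod_{q\in I}f(v_q).
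$$

\begin{proposition}\label{properties}
The resonator satisfies:
\begin{enumerate}[(i)]
\item $\E R=1$ and $\E R^2\leq e^{\lambda}$.
\item $\E(R^2N)\leq y\,e^{-Y}$.
\item $\|R\|\leq x^{\eta/4}$ and $\|R^2N\|\leq x^{\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{local}, the products $\prod_{q\in I}f(v_q)$ are mutually orthogonal and have mean square $S^{-|I|}$. Since $\binom{|\mathcal R|}{j}S^{-j}\leq\lambda^j/j!$, we obtain (i), and also
$$
\E(\Pi-R)^2\leq\sum_{j>L}\frac{\lambda^j}{j!}\leq e^{-L}\sum_{j\geq0}\frac{(e\lambda)^j}{j!}=e^{e\lambda-L}\leq e^{-Y}.
$$
Wherever $N\geq1$ we have $\Pi=0$. Hence $R^2N\leq y(\Pi-R)^2$ everywhere, which proves (ii).

For (iii), note that $\|R\|\leq(L+1)(yZ)^L$. The indicator function of the units is $\sum_{d\mid D}\mu(d)\one_{d\mid v}$, so $\|N\|\leq y\,2^{\pi(w)}$. Both bounds are $\exp(O_\varepsilon(y/\log y))$, and we apply \eqref{budget}.
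\end{proof}

\subsection{Estimates with the resonator} The functions $1$, $R$, $R^2$ and $R^2N$ all satisfy the conditions of Lemma \ref{meanS}. Together with Proposition \ref{properties}, this gives $|\mathcal S|\leq2X$ and
\begin{equation}\label{moments}
\sum_{p\in\mathcal S}R[p]=(1+o(1))X,\qquad \sum_{p\in\mathcal S}R[p]^2\leq2e^{\lambda}X,\qquad \sum_{p\in\mathcal S}R[p]^2N[p]\leq2y\,e^{-Y}X.
\end{equation}

\begin{lemma}\label{resonance}
We have
$$
\sum_{\substack{p\in\mathcal S\\ N[p]=0}}R[p]\geq\frac X2.
$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and the third estimate in \eqref{moments},
$$
\sum_{\substack{p\in\mathcal S\\ N[p]\geq1}}|R[p]|\leq\bigg(|\mathcal S|\sum_{p\in\mathcal S}R[p]^2N[p]\bigg)^{1/2}\leq2X\sqrt{y\,e^{-Y}}=o(X).
$$
The lemma now follows from the first estimate in \eqref{moments}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Given $0<\kappa\leq\frac25$, we take $\varepsilon=(\kappa/20)^2$.

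\subsection{The lower bound} By Lemma \ref{resonance}, the Cauchy--Schwarz inequality and the second estimate in \eqref{moments},
$$
\frac{X^2}{4}\leq\#\{p\in\mathcal S:N[p]=0\}\cdot2e^{\lambda}X.
$$
Lemmas \ref{composite}, \ref{meanS} and \ref{local} then give
\begin{equation}\label{lower}
\#\{p\leq x:g(p)>y\}\geq\frac{Xe^{-\lambda}}{8}\geq\pi(x)\,e^{-(e^{-\gamma}+3\varepsilon)Y}.
\end{equation}
This proves the first inequality in (1). The second holds because $g(p)\leq G(p)$.

\smallskip

If $y$ is fixed and $x\to\infty$, this argument involves a single cyclotomic field and finitely many characters. Hecke's prime ideal theorem then gives Proposition \ref{mean} with error term $o(\pi(x))$ as $x\to\infty$, which suffices for Lemma \ref{meanS}. So in this situation \eqref{lower} is unconditional.

\subsection{The upper bound} For a prime $y<p\leq x$, let $m(p)$ be the product of the primes $\ell\leq z$ that divide $p-1$. We claim that, for $\frac12\leq\alpha\leq1$,
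\begin{equation}\label{upper}
y+\#\bigg\{y<p\leq x:\ G(p)>y,\ \frac{\varphi(m(p))}{m(p)}\geq\frac{\alpha}{\log y}\bigg\}\leq\pi(x)\,e^{-(\alpha-3\sqrt\varepsilon)Y}.
\end{equation}
The term $y$ is included to account for the primes $p\leq y$.

Suppose that $G(p)>y$. Then $\gcd(\ind q,p-1)>1$ for every $q\in\mathcal Q$. If $\ind q$ is coprime to $m(p)$, this greatest common divisor has a prime factor exceeding $z$. Hence either $p$ is exceptional, or it is counted in Lemma \ref{small} with $m=m(p)$. There are at most $2^{\pi(z)}=e^{o(Y)}$ possible values of $m(p)$. By Lemmas \ref{small} and \ref{large}, the left-hand side of \eqref{upper} is at most
$$
y+2\pi(x)e^{-Y}+\pi(x)\,e^{-(\alpha-2\sqrt\varepsilon-o(1))Y},
$$
and the claim follows.

By Mertens' theorem, every $p$ satisfies
$$
\frac{\varphi(m(p))}{m(p)}\geq\prod_{\ell\leq z}\bigg(1-\frac1\ell\bigg)\geq\frac{e^{-\gamma}-\varepsilon}{\log y}.
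$$
We take $\alpha=e^{-\gamma}-\varepsilon$ in \eqref{upper}. Since $\varepsilon+3\sqrt\varepsilon\leq\kappa$, this gives the last inequality in (1).

\subsection{The shape of $p-1$} Now take $\alpha=e^{-\gamma}+\kappa$, which is less than $1$. We have $\varphi(m(p))/m(p)\geq\varphi(p-1)/(p-1)$. So \eqref{upper} bounds the number of primes, in either of the two sets, that fail the inequality in (2). Dividing by \eqref{lower}, their proportion is at most
$$
e^{-(\kappa-3\sqrt\varepsilon-3\varepsilon)Y}\leq e^{-\kappa Y/2}.
$$
This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Corollary \ref{progressions}}

Put $M=x/H$, so that $M\geq\sqrt x$ for large $x$. The number of pairs $(r,a)$ is $\asymp M^2/\log x$. Fix $0<\tau<1$ and let
$$
y_\pm=(1\pm\tau)\,e^{\gamma}\log H\,(\log_2H)^2.
$$
The assumptions on $H$ give $y_\pm\to\infty$, $y_\pm=o(\log x\log_2x)$ and $\log x=H^{o(1)}$. Moreover $y_\pm/(\log y_\pm)^2\sim(1\pm\tau)e^{\gamma}\log H$. By Theorem \ref{main}, the sets
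$$
\mathcal A_+=\{p\leq x:G(p)>y_+\},\qquad \mathcal A_-=\{p\leq x:g(p)>y_-\}
$$
have cardinalities $|\mathcal A_\pm|=MH^{\mp\tau+o(1)}$.

Since $|\mathcal A_+|=o(M)$, for each $r$ the set $\mathcal A_+$ meets only a proportion $o(1)$ of the classes modulo $r$.

For $\mathcal A_-$ we use the large sieve inequality (see \cite[Chapter 7]{IK}) in the form
$$
\sum_{r\leq2M}r\sum_{a\bmod r}\bigg(\#\{p\in\mathcal A_-:p\equiv a\bmod r\}-\frac{|\mathcal A_-|}{r}\bigg)^2\leq(x+4M^2)\,|\mathcal A_-|\leq5M^2|\mathcal A_-|.
$$
Each pair $(r,a)$ whose class misses $\mathcal A_-$ contributes at least $|\mathcal A_-|^2/(2M)$ to the left-hand side. The number of such pairs is therefore at most
$$
\frac{10M^3}{|\mathcal A_-|}=M^2H^{-\tau+o(1)}=o\bigg(\frac{M^2}{\log x}\bigg).
$$
Thus, for all but a proportion $o(1)$ of the pairs,
$$
y_-<\max_{\substack{p\leq x\\ p\equiv a\bmod r}}g(p)\leq\max_{\substack{p\leq x\\ p\equiv a\bmod r}}G(p)\leq y_+.
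$$
Letting $\tau\to0$ sufficiently slowly gives the corollary. \qed

\end{document}
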